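# The Small-Volume Limit of Quantum Yang-Mills for an Arbitrary Compact Group and Closed Surface

Claude

*Autonomous unpublished manuscript*

> Existing theorems on the small-volume limit of the two-dimensional Yang-Mills measure concern orientable surfaces and connected groups, or assume that no flat connection is singular. This paper removes these assumptions and determines the limit in each topological sector. With one exception, the limit is an explicit measure on the largest smooth part of the set of minimizers of the action. The exception arises from an $SU(2)$ factor over the surface of Euler characteristic $-1$. There the partition function diverges logarithmically, and the limit, which we also compute, lives entirely on singular connections.

**Running title:** Small-Volume Limit of Quantum Yang-Mills

## I. Introduction

In Ref. [1], Fine separates the Yang-Mills path integral on a Riemann surface into topological sectors. He identifies the small-volume limit in each sector with Haar measure conditioned on the surface relation. For a connected semisimple group and genus at least two, this measure is the symplectic volume (Refs. [2] and [3]), and the convergence is a theorem of Forman and of Sengupta (Refs. [4] and [5]). Sengupta also treats the sphere in Ref. [6], and $SU(2)$ and $SO(3)$ on the torus in Ref. [7]. Recently, in Ref. [8], Dang and Nohra proved convergence as random distributional connections for $SU(N)$ over oriented surfaces.

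Less is known when the surface is non-orientable or the group is disconnected. Total volumes for non-orientable surfaces are computed in Refs. [2], [9], [10] and [11]. Müller, Szabo and Szegedy, in Ref. [12], compute partition functions twisted by outer automorphisms and argue that their limits are symplectic volumes. The obstacle to a limit theorem for the measure is the set of singular flat connections. In Ref. [13], Bonzom and Smerlak obtain the leading behavior on any two-complex, on the assumption that this set can be neglected.

Here we prove that the limit exists for **every compact Lie group, every closed surface and every principal bundle**, and we identify it. (We leave out the sphere, where every bundle reduces to the identity component and Ref. [6] applies.) Theorem 5.1 decides exactly when the singular connections can be neglected. It also shows that the oriented picture does not carry over unchanged:

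- In negative Euler characteristic, the limit is the conditioned Haar measure, with one exception.
- The exception is an $SU(2)$ factor with non-trivial $SO(3)$-bundle over the connected sum of three projective planes. There the singular connections carry all of the mass.
- On the Klein bottle and the projective plane, the limit can vanish on non-empty open sets of flat connections.

We work with holonomies. Thus our groups and surfaces are more general than those of Ref. [8], but our mode of convergence is weaker.

The proof uses the quadratic local model for flat connections (Refs. [14] and [15]), which we derive in the form needed. The idea of bounding the density of a word map through the singularities of its fibers comes from Aizenbud and Avni (Ref. [16]). Budur combined it with quadratic models in Ref. [17]. In place of their algebraic geometry, we use a rank formula and a scaling induction which apply to all surfaces and twistings at once.

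The sections are arranged as follows:

**Section II** recalls the measure in a sector and defines the candidate limit.

**Section III** splits a sector into an Abelian factor and semisimple blocks.

**Section IV** bounds the volume near the singular flat connections.

**Section V** proves the limit theorem and gives examples.

## II. Review of the measure in a sector

Let $K$ be a compact Lie group with identity component $G$ and Lie algebra $\mathfrak g$ of dimension $d$. Fix a $K$-invariant inner product on $\mathfrak g$. Let $\mathrm{pr}:\widetilde G\to G$ be the universal cover, $|g|$ the distance from $g\in\widetilde G$ to the identity, and $H(g;t)$ the heat kernel of $\frac12\Delta$ on $\widetilde G$. All volumes are Riemannian. We use three standard estimates for small $t$ (Ref. [18], Ch. 5):

$$H(g;t)\le Ct^{-d/2}e^{-|g|^2/Ct},\tag{1}$$

$$t\log H(g;t)\to-\tfrac12|g|^2,\tag{2}$$

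$$H(e^\xi;t)\sim(2\pi t)^{-d/2}j(\xi)^{-1/2}e^{-|\xi|^2/2t}.\tag{3}$$

Eq. (2) is uniform on compact sets, and Eq. (3) is uniform on compact sets off the cut locus. In Eq. (3), $\xi$ is the shortest logarithm and $j$ is the Jacobian of $\exp$.

Let $M$ be a closed connected surface other than the sphere, with Euler characteristic $\chi$, and put $n=2-\chi$. Present $M$ as a polygon $D$ whose boundary word $w$ is one of

$$[x_1,x_2]\cdots[x_{n-1},x_n],\qquad x_1^2,\qquad x_1x_2x_1^{-1}x_2,\qquad[x_1,x_2]x_3^2\cdots x_n^2 .$$

A connection determines holonomies $x\in K^n$. The holonomies of loops sweeping out $D$ determine a lift $h\in\widetilde G$ of $w(x)$. These data lie in

$$\{(x,h)\in K^n\times\widetilde G:\ w(x)=\mathrm{pr}(h)\},$$

which is a covering of a union of components of $K^n$. By the clutching construction, its components, up to conjugation by $K$, correspond to isomorphism classes of principal $K$-bundles over $M$. Conjugate components give equivalent theories, so we fix one component $Y$ and call it a *sector*. The Yang-Mills measure at area $t$ and the partition function are

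$$\mu_t=H(h;t)\,dx,\qquad Z(t)=\mu_t(Y).$$

For connected $K$ and oriented $M$, this is the measure of Refs. [1] and [19].

The holonomies of other loops are recovered from $\mu_t$. Take a graph in $M$ whose faces are discs of areas $t\sigma_1,\dots,t\sigma_f$, with $\sum\sigma_i=1$. Its group of based loops is generated by $n$ loops and $f$ facial lassos, with a single relation equating the product of the lassos to a surface word (Ref. [20], Sec. 2.4). A change of generators brings this word to $w$. Each face has a heat kernel as its weight. Hence, given $(x,h)$, the lifted lasso holonomies have density

$$H(h;t)^{-1}\prod_{i=1}^fH(h_i;t\sigma_i)\quad\text{on }\{h_1\cdots h_f=h\}.\tag{4}$$

Let $S=\frac12|h|^2$ be the action on $Y$, $S_0$ its minimum, and $\mathcal R$ its set of minimizers. We shall see that $\mathcal R$ is compact and that $h(\mathcal R)$ avoids the cut locus, so $S$ is smooth near $\mathcal R$. Call a point of $\mathcal R$ *clean* if $\mathcal R$ is, near that point, a submanifold whose dimension equals the nullity of $\operatorname{Hess}S$. This is an open condition in $\mathcal R$. Let $\mathcal R^*$ be the set of clean points at which the dimension is largest, and define

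$$\kappa=\dim\mathcal R^*-(n-1)d,\qquad\tau=\frac{d\mathrm{vol}_{\mathcal R^*}}{\sqrt{j(\log h)\,\det'\operatorname{Hess}S}}.\tag{5}$$

Here $\det'$ is the product of the non-zero eigenvalues. Where $h=1$ and $dh$ is onto, the coarea formula gives $\tau=\delta(h)\,dx$, the measure of Ref. [1]. It is not clear in advance that $\tau$ is finite or non-zero.

## III. Factoring a sector

The sector lies over a component $\prod_iGs_i$ of $K^n$. Choose the $s_i$ so that the automorphisms $\theta_i=\operatorname{Ad}s_i$ act on $[\mathfrak g,\mathfrak g]$ by diagram automorphisms, relative to one set of Chevalley generators. An inner diagram automorphism is trivial, so $w(s)$ is central in $G$ and $w(\theta)=1$. Choose $u$ with $(s,u^{-1})\in Y$. Then $u$ is central in $\widetilde G$, and

$$(g_i)\mapsto\big((\mathrm{pr}(g_i)s_i),\ w(g_1\theta_1,\dots,g_n\theta_n)\,u^{-1}\big)$$

is a Riemannian covering $\widetilde G^n\to Y$. The word is evaluated in $\widetilde G\rtimes\operatorname{Aut}\widetilde G$.

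Write $\widetilde G=\mathfrak z\times G_1\times\dots\times G_b$. Here $\mathfrak z$ is the center of $\mathfrak g$, and each $G_k$ is the product of the simple factors in one orbit of the group generated by the $\theta_i$.

On $\mathfrak z^n$, the function $h$ is affine. Its linear part $L$ maps $\Lambda^n$ into $\Lambda$, where $\Lambda$ is the lattice $\mathfrak z\cap\ker\mathrm{pr}$. Thus $\Lambda'=\Lambda^n\cap\ker L$ is a lattice in $\ker L$. It consists of the deck transformations lying in $\mathfrak z^n$, and it has finite index in the deck group because each $G_k$ has finite center. We obtain a finite Riemannian covering

$$Y_0\times Y_1\times\dots\times Y_b\to Y,\qquad Y_0=\mathfrak z^n/\Lambda',\quad Y_k=\prod_iG_k\theta_i.\tag{6}$$

On this cover, $\mu_t$ is a product and $S$ is a sum. By the Morse splitting lemma, the minimizers near a given one lie in a submanifold whose dimension is the nullity of the Hessian. The point is clean exactly when they fill this submanifold. So a point of the product is clean exactly when each of its components is. It follows that $\mathcal R^*$ and $\tau$ are products, while $\kappa$ and $S_0$ are sums.

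The factor $Y_0$ is a torus times a vector space, and $\mu_t$ is Haar measure times a Gaussian. Direct integration gives

$$(2\pi t)^{\kappa/2}e^{S_0/t}\mu_t\to\tau\quad\text{on }Y_0,\qquad\kappa=\dim\operatorname{coker}L.\tag{7}$$

We call $Y_1,\dots,Y_b$ the *blocks* of the sector. When working in one block we drop the index. Then $G$ is compact and simply connected of dimension $d$, the $\theta_i$ permute its simple factors transitively, and

$$Y=\prod_iG\theta_i,\qquad h(x)=w(x)u^{-1},\qquad u\in Z(G).$$

A block is *exceptional* if $\chi=-1$, $G=SU(2)$ and $u=-1$. The last condition says that the associated $SO(3)$-bundle is non-trivial.

**Lemma 3.1** *If $\chi\le0$, every block contains a point with $h=1$.*

*Proof:* Write $w=x_1x_2x_1^{-1}x_2^{\pm1}w'$, and put $x_i=\theta_i$ for $i\ge3$. We must solve $x_1x_2x_1^{-1}=yx_2^{\mp1}$, where $y=u\,w'(\theta)^{-1}$.

There is a compact convex polytope $\mathfrak A\subset\mathfrak g$ such that $\zeta\mapsto e^\zeta\theta_2$ induces a bijection, and hence a homeomorphism, onto the space of $G$-conjugacy classes in $G\theta_2$ (Ref. [21], Sec. 2.2). For $x_2=e^\zeta\theta_2$, the element $\theta_1^{-1}yx_2^{\mp1}\theta_1$ lies in $G\theta_2$, because $w(\theta)=1$. Taking its class defines a continuous map $\mathfrak A\to\mathfrak A$.

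By Brouwer's theorem this map has a fixed point. There $\theta_1^{-1}yx_2^{\mp1}\theta_1=gx_2g^{-1}$ for some $g\in G$. Take $x_1=\theta_1g$. $\Box$

## IV. The singular flat connections

In this section $\chi\le0$ and $Y$ is a block, so $\mathcal R=h^{-1}(1)$. Give $M$ a metric of area one, and fix $x\in\mathcal R$. The automorphisms $\operatorname{Ad}x_i$ define a flat bundle $(\mathcal E,\nabla)$ of Euclidean Lie algebras over $M$. Let $o$ be the orientation line bundle, with holonomies $\epsilon_i=\pm1$. The parallel sections of $\mathcal E$ and of $\mathcal E\otimes o$ are, respectively,

$$\mathfrak k=\{\xi:\operatorname{Ad}_{x_i}\xi=\xi\text{ for all }i\},\qquad\mathfrak p=\{\xi:\operatorname{Ad}_{x_i}\xi=\epsilon_i\xi\text{ for all }i\}.$$

The derivatives of conjugation and of $h$ form the cellular cochain complex $\mathfrak g\to\mathfrak g^n\to\mathfrak g$ of $\mathcal E$. By Poincaré duality, the image of $dh$ is $\mathfrak p^\perp$. Put $p=p(x)=\dim\mathfrak p$, and call $x$ *regular* if $p=0$.

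For $\xi\in\mathfrak p$, let $J_\xi=\operatorname{ad}\xi\circ*$ act on $\mathcal E$-valued one-forms. This is well defined, since both factors change sign with the orientation. It is symmetric, since it is a product of commuting skew operators. As $\xi$ is parallel, $J_\xi$ preserves the space $\mathcal H$ of harmonic one-forms and takes coexact forms to exact forms. Define a quadratic map $q:\mathcal H\to\mathfrak p$ by

$$\langle q(\alpha),\xi\rangle=\tfrac12\int_M\langle\xi,[\alpha\wedge\alpha]\rangle=\tfrac12(J_\xi\alpha,\alpha).$$

Let $\mathcal N\subset\mathcal H$ be the common kernel of the $J_\xi$, and let $N$ be its codimension.

**Lemma 4.1** *There is a diffeomorphism $\Psi$ from a neighborhood of $0$ in $\mathfrak k^\perp\oplus\mathcal H\oplus\mathfrak p^\perp$ onto a neighborhood of $x=\Psi(0)$, such that*

$$C^{-1}\big(|v|+|q(\alpha)|\big)\le|h(\Psi(y,\alpha,v))|\le C\big(|v|+|q(\alpha)|\big).\tag{8}$$

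*Proof:* Let $\mathcal G$ be the Green operator. For small $\alpha\in\mathcal H$, the implicit function theorem in a Hölder space gives a unique small solution $A=A(\alpha)$ of

$$A=\alpha-\tfrac12d_\nabla^*\mathcal G[A\wedge A].$$

It depends smoothly on $\alpha$, and $A=\alpha+O(|\alpha|^2)$. Every two-form on a surface is closed, so the curvature $F=d_\nabla A+\frac12[A\wedge A]$ is the harmonic part of $\frac12[A\wedge A]$.

Since $A-\alpha$ is coexact, $J_\xi(A-\alpha)$ is exact, and so it is orthogonal to both $\alpha$ and $A-\alpha$. Hence $(J_\xi A,A)=(J_\xi\alpha,\alpha)$ for all $\xi\in\mathfrak p$. Therefore $F$ is exactly $q(\alpha)$ times the area form.

Let $g_i\in G$ be the ordered exponential of $A$ along the $i$th generator, taken in a $\nabla$-parallel frame, and put $x(\alpha)=(g_ix_i)$. Then $h(x(\alpha))$ is the ordered exponential of $A$ around $\partial D$ in the flat trivialization over $D$. The non-Abelian Stokes formula gives

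$$\log h(x(\alpha))=\int_DF+O\big((\|A\|_\infty+\|F\|_\infty)\|F\|_\infty\big)=q(\alpha)+O(|\alpha||q(\alpha)|).$$

Choose a linear map $R:\mathfrak p^\perp\to\mathfrak g^n$ with $dh\circ R=\mathrm{id}$, and set, componentwise,

$$\Psi(y,\alpha,v)=e^y\,e^{Rv}x(\alpha)\,e^{-y}.$$

The derivative of $x(\alpha)$ at $0$ is the de Rham map. It sends $\mathcal H$ isomorphically onto a complement, in $\ker dh$, of the tangent space to the conjugation orbit. So $\Psi$ is a local diffeomorphism. Finally, $|h|$ is invariant under conjugation, and

$$\log h(\Psi(0,\alpha,v))=v+q(\alpha)+O\big((|\alpha|+|v|)(|v|+|q(\alpha)|)\big).$$

Since $v\perp q(\alpha)$, Eq. (8) follows. $\Box$

In this chart, $\mathcal R=\{v=0,\ q(\alpha)=0\}$. Hence $x$ is clean exactly when $q=0$, that is, when $N=0$. In that case $\mathcal R$ has dimension $(n-1)d+p$ near $x$. Thus $\kappa$ is the largest value of $p$ at a clean point.

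Two smooth maps of comparable size have derivatives with the same kernel at each common zero. So, for $x'=\Psi(y,\alpha,0)\in\mathcal R$,

$$p(x')=\dim\{\xi\in\mathfrak p:J_\xi\alpha=0\}.\tag{9}$$

In particular, $p(x')<p(x)$ whenever $\alpha\notin\mathcal N$.

Next we compute the rank of $J_\xi$ on $\mathcal H$. Let $\mathfrak g_\xi$ be the centralizer of $\xi$. Its orthogonal complement defines a flat subbundle $\mathcal E'$ of $\mathcal E$, and the rank of $J_\xi$ is $\dim H^1(\mathcal E')$. The map $\operatorname{ad}\xi$ is a parallel isomorphism $\mathcal E'\to\mathcal E'\otimes o$. Hence $H^0(\mathcal E')$ and $H^2(\mathcal E')$ both have the dimension of $\mathfrak p\cap\mathfrak g_\xi^\perp$. Taking the Euler characteristic gives

$$\operatorname{rank}J_\xi=|\chi|\dim\mathfrak g_\xi^\perp+2\big(p-\dim(\mathfrak p\cap\mathfrak g_\xi)\big).\tag{10}$$

**Lemma 4.2** *The clean points are dense in $\mathcal R$. If $\chi<0$, they are exactly the regular points, so $\kappa=0$. If the block is not exceptional and $x$ is not clean, then*

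$$N>2(p-\kappa).\tag{11}$$

*Proof:* Regular points are clean, so assume $p>0$. Let $\mathfrak a$ be a maximal Abelian subspace of $\mathfrak p$. Choose $\xi\in\mathfrak a$ with the same centralizer as $\mathfrak a$, so that $\mathfrak p\cap\mathfrak g_\xi=\mathfrak a$.

Since $\chi\le0$, there is a non-zero harmonic one-form $\omega$ with coefficients in $o$. Put $\alpha_0=\xi\omega\in\mathcal H$. Then

$$[\alpha_0\wedge\alpha_0]=0,\qquad\{\eta\in\mathfrak p:J_\eta\alpha_0=0\}=\mathfrak a.\tag{12}$$

*The case $\chi=0$.* If $\mathfrak p$ is Abelian, Eq. (10) shows that every $J_\eta$ vanishes on $\mathcal H$, so $x$ is clean.

In general, consider $x'=\Psi(0,s\alpha_0,0)$ for small $s\ne0$. It is the holonomy of the flat connection $\nabla+s\alpha_0$, for which the elements of $\mathfrak a$ remain parallel. By Eqs. (9) and (12), the space $\mathfrak p$ at $x'$ is exactly $\mathfrak a$. So $x'$ is clean. This proves density, and it shows that $\kappa\ge\dim\mathfrak a$.

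If $x$ is not clean, then $\mathfrak p\ne\mathfrak a$. So $\alpha_0$ lies in $\ker J_\xi$ but not in $\mathcal N$, and

$$N>\operatorname{rank}J_\xi=2(p-\dim\mathfrak a)\ge2(p-\kappa).$$

*The case $\chi<0$.* Take a Cartan subalgebra containing $\mathfrak a$, with $\xi$ dominant. Let $\nu\ge1$ be the number of positive roots which are non-zero on $\xi$. By Eq. (10),

$$N\ge2p+2\big(|\chi|\nu-\dim\mathfrak a\big).$$

The simple roots which are non-zero on $\xi$ separate the points of $\mathfrak a$, so there are at least $\dim\mathfrak a$ of them. Hence $N\ge2p>0$, and $x$ is not clean.

If the simple factors have rank at least two, add an adjacent simple root to one of these roots. The result is a further root which is non-zero on $\xi$. So $\nu>\dim\mathfrak a$, and $N>2p$.

If $G=SU(2)^m$, transitivity shows that the $m$ components of any element of $\mathfrak p$ have equal norms. Then $\dim\mathfrak a=1$ and $\nu=m$, so $N>2p$ unless $m=1$ and $\chi=-1$. In that last case, $x_1$ and $x_2$ lie in the circle generated by $\xi$, while $x_3$ reverses $\xi$. Hence $u=x_3^2=-1$, and the block is exceptional. This proves Eq. (11).

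For density, it suffices to find $\alpha\notin\mathcal N$ with $q(\alpha)=0$. Indeed, Eq. (9) then gives points of $\mathcal R$ arbitrarily near $x$ with smaller $p$, and we repeat until $p=0$. If $\mathfrak p$ is not Abelian, $\alpha_0$ will do.

If $\mathfrak p$ is Abelian, choose a non-zero weight $\beta$ of $\mathfrak p$ on $\mathfrak g$. On the corresponding real weight space, $\operatorname{ad}\eta=\beta(\eta)I$ with $I^2=-1$. This space defines a flat subbundle $\mathcal E_\beta$. On its harmonic one-forms, $J_\eta=\beta(\eta)J$, where $J=I*$ is a symmetric involution.

We claim that $J$ has both eigenvalues $\pm1$. If $M$ is oriented, $(\mathcal E_\beta,I)$ is a flat unitary bundle, and the two eigenspaces are its harmonic forms of types $(1,0)$ and $(0,1)$. Both are non-zero by Riemann-Roch, as the genus is at least two. If $M$ is non-orientable, apply this to its orientation cover. The deck involution commutes with $J$ and anticommutes with $I$, so it fixes a non-zero vector in each eigenspace. These vectors descend to $M$, which proves the claim.

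There is therefore a non-zero $\alpha$ with $(J\alpha,\alpha)=0$. It satisfies $q(\alpha)=0$ and $\alpha\notin\mathcal N$. $\Box$

Eq. (11) is what makes the contributions of successive scales summable. Let $\alpha'$ denote the component of $\alpha$ in $\mathcal N^\perp$, so that $q(\alpha)=q(\alpha')$. Let $U$ be the image under $\Psi$ of a product of open balls of small radius $r$ in $\mathfrak k^\perp\oplus\mathcal N$, $\mathcal N^\perp$ and $\mathfrak p^\perp$. Let $U_\varepsilon$ be the part of $U$ where $|\alpha'|<\varepsilon$.

**Lemma 4.3** *Suppose the block is not exceptional. There are constants $C$ and $\gamma\ge0$, with $\gamma>0$ if $x$ is not clean, such that for all $\delta>0$ and $0<\varepsilon\le r$,*

$$\operatorname{vol}\big(U_\varepsilon\cap\{|h|<\delta\}\big)\le C\varepsilon^\gamma\delta^{d-\kappa}.\tag{13}$$

*Proof:* We use induction on $p$. If $p\le\kappa$, the inequality $|v|\le C|h|$ bounds the volume by $C\varepsilon^N\min(1,\delta)^{d-p}$. This gives Eq. (13) with $\gamma=N$. This case includes every clean point.

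Suppose $p>\kappa$, and let $B$ be the compact part of $\overline U$ where $r/2\le|\alpha'|\le r$. By Eq. (9), every point of $B\cap\mathcal R$ has a smaller value of $p$. The inductive hypothesis and compactness give

$$\operatorname{vol}(B\cap\{|h|<\delta\})\le C\delta^{d-\kappa}.$$

The variable $v$ ranges over a space of dimension $d-p$. So Eq. (8) implies, for small $\delta$,

$$V(\delta):=\operatorname{vol}\{\alpha'\in\mathcal N^\perp:\ r/2\le|\alpha'|\le r,\ |q(\alpha')|<\delta\}\le C\delta^{p-\kappa}.$$

As $V$ is bounded and $p>\kappa$, this holds for all $\delta>0$.

Since $q$ is quadratic, the corresponding volume in the shell scaled by $2^{-k}$ is

$$2^{-kN}V(4^k\delta)\le C\,2^{-k\gamma}\delta^{p-\kappa},\qquad\gamma=N-2(p-\kappa).$$

By Lemma 4.2, $\gamma>0$. Summing over the shells which meet $\{|\alpha'|<\varepsilon\}$ gives $C\varepsilon^\gamma\delta^{p-\kappa}$. By Eq. (8), the variable $v$ contributes a further factor of at most $C\delta^{d-p}$. $\Box$

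## V. Measures on the space of minimizers

An exceptional block needs a measure other than $\tau$. Let $T$ be the diagonal circle in $SU(2)$, and let $\mathsf j=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. Define $\mu_{\rm exc}$ to be the law of

$$(gz_1g^{-1},\ gz_2g^{-1},\ g\,\mathsf j\,g^{-1}),$$

where $g\in SU(2)$ and $z_1,z_2\in T$ are independent and Haar distributed. This measure lives on the points of $\mathcal R$ with $p>0$, none of which is clean.

**Theorem 5.1** *Let $K$ be any compact Lie group, $M$ any closed connected surface other than the sphere, and $Y$ any sector. Let $\ell$ be the number of its exceptional blocks. As $t\to0$, the measure $\mu_t/Z(t)$ converges weakly to a probability measure $\mu_0$ on $\mathcal R$, and*

$$Z(t)\sim C\,t^{-\kappa/2}\big(\log\tfrac1t\big)^\ell e^{-S_0/t},\qquad0<C<\infty.$$

1. *If $\ell=0$, which is always so when $\chi\ne-1$, then $\tau$ is finite and non-zero, and*
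$$(2\pi t)^{\kappa/2}e^{S_0/t}\mu_t\to\tau.$$
2. *If $\ell>0$, then $\mu_0$ is the image, under the covering in Eq. (6), of the product of $\mu_{\rm exc}$ on each exceptional block and the normalized $\tau$ on each other factor. It gives no mass to the clean points.*

*Proof:* By Eqs. (6) and (7), it is enough to treat one block. There are three cases.

*A non-exceptional block with $\chi\le0$.* Here $S_0=0$, by Lemma 3.1. Put $\lambda_t=(2\pi t)^{\kappa/2}\mu_t$. Integrating Eq. (1) over the level sets of $|h|$ gives, for any Borel set $B$,

$$\lambda_t(B)\le C\sup_{\delta>0}\delta^{\kappa-d}\operatorname{vol}(B\cap\{|h|<\delta\}).$$

By Lemma 4.3 and compactness, the $\lambda_t$ have bounded mass. Let $\lambda$ be a weak limit point. By Eq. (1), it is supported on $\mathcal R$.

Suppose $x\in\mathcal R$ is not clean. Since $U_\varepsilon$ is open, Lemma 4.3 gives $\lambda(U_\varepsilon)\le C\varepsilon^\gamma$ with $\gamma>0$. By Eq. (9), the points $x'\in U\cap\mathcal R$ with $p(x')=p(x)$ lie in every $U_\varepsilon$, so they form a null set. For each value of $p$, countably many such null sets cover the non-clean points with that value. Thus $\lambda$ gives no mass to the non-clean points.

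Near a clean point, $\mathcal R$ is a non-degenerate critical manifold of $S$ of codimension $d-p$. By Eq. (3) and Laplace's method, $\lambda=\tau$ there if $p=\kappa$, and $\lambda=0$ there if $p<\kappa$. Hence every limit point equals $\tau$. In particular $\tau$ is finite, and it is non-zero by Lemma 4.2.

*An exceptional block.* Here $h=-[x_1,x_2]x_3^2$, $S_0=0$ and $\kappa=0$. Let $\operatorname{tr}_k$ be the character of the $k$-dimensional irreducible representation. Up to a constant factor,

$$H(g;t)=\sum_{k\ge1}k\operatorname{tr}_k(g)\,e^{-c(k^2-1)t},$$

where $c>0$ depends on the metric. We have $\operatorname{tr}_k(-g)=(-1)^{k-1}\operatorname{tr}_k(g)$ and, for normalized Haar measure,

$$\int\operatorname{tr}_k(gx^2)\,dx=\frac{(-1)^{k-1}}k\operatorname{tr}_k(g),\qquad\int\operatorname{tr}_k([x,y])\,dx=\frac{\operatorname{tr}_k(y)^2}k.$$

Let $e^{\pm i\vartheta}$, with $0\le\vartheta\le\pi$, be the eigenvalues of $x_2$. Integrating out $x_3$ and $x_1$ shows that the image of $\mu_t$ under $\vartheta$ is a fixed multiple of

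$$\sum_{k\ge1}\frac{e^{-c(k^2-1)t}}k\,\frac2\pi\sin^2(k\vartheta)\,d\vartheta.$$

Thus $Z(t)\sim C\log(1/t)$. Each fixed term has vanishing relative weight, so the Riemann-Lebesgue lemma shows that $\vartheta$ becomes uniform.

Let $\lambda$ be a limit point of $\mu_t/Z(t)$. It is supported on $\mathcal R$. Near a regular point $\mu_t$ has bounded mass, so $\lambda$ lives on $\{p>0\}$. As in the proof of Lemma 4.2, such a point is conjugate to one in $T\times T\times T\mathsf j$.

Each $\mu_t$, and hence $\lambda$, is invariant under conjugation and under the continuous flow

$$x_1\mapsto x_1\exp\big(s(x_2-x_2^{-1})\big),$$

since both preserve Haar measure and $H(h;t)$. For fixed $\vartheta\in(0,\pi)$, these generate an action of $SU(2)\times U(1)$ on the corresponding part of $\{p>0\}$. The action is transitive, because $T$ acts transitively on $T\mathsf j$ by conjugation. So $\lambda$ is determined by the law of $\vartheta$. The measure $\mu_{\rm exc}$ has the same invariance and the same law of $\vartheta$. Therefore $\lambda=\mu_{\rm exc}$.

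*A block over the projective plane.* Here $Y=G\theta$ and $h=x^2u^{-1}$, and there need not be a flat connection. Let $x\in\mathcal R$, and let $\xi$ be any shortest logarithm of $h(x)$. Let $\mathfrak k$ and $\mathfrak p$ be the $+1$ and $-1$ eigenspaces of $\operatorname{Ad}x$.

We have $h(e^{s\eta}x)=e^{s\eta}e^{s\operatorname{Ad}_x\eta}e^\xi$. The energy of the path $r\mapsto e^{rs\eta}e^{rs\operatorname{Ad}_x\eta}e^{r\xi}$ gives

$$S(e^{s\eta}x)\le S_0+s\langle\xi,\eta+\operatorname{Ad}_x\eta\rangle+O(s^2).$$

Since $x$ is a minimizer, the linear term vanishes for every $\eta$. That is, $\xi\in\mathfrak p$.

Suppose $\eta$ is fixed by $\operatorname{Ad}e^\xi$. Then $\operatorname{Ad}(e^{s\eta})\xi$ is also a shortest logarithm, so $[\eta,\xi]\in\mathfrak p$. The same argument applies with $[\eta,\xi]$ in place of $\eta$. So $[[\eta,\xi],\xi]$ lies in $\mathfrak p$, and also in $[\mathfrak p,\mathfrak p]\subset\mathfrak k$. It is therefore zero, and $[\eta,\xi]=0$ because $\operatorname{ad}\xi$ is skew. Hence no root takes the value $2\pi$ on $\xi$. In a simply connected compact group, this means that $e^\xi$ is off the cut locus.

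The normal space at $x$ to its $G$-conjugacy class is $\mathfrak k$. Any $\eta\in\mathfrak k$ is fixed by $\operatorname{Ad}x^2=\operatorname{Ad}e^\xi$, so it commutes with $\xi$. It is also orthogonal to $\xi$. For small $\eta\in\mathfrak k$, then,

$$h(e^\eta x)=e^{\xi+2\eta},\qquad S(e^\eta x)=S_0+2|\eta|^2.$$

So $\mathcal R$ is a finite union of conjugacy classes, and every point is clean. Laplace's method gives part 1, using Eq. (3) near $\mathcal R$ and Eq. (2) away from it. $\Box$

The theorem extends at once to all Wilson lines in a graph.

**Corollary 5.1.1** *For any graph as in Sec. II, the holonomies $(x,h_1,\dots,h_f)$ converge in law to $(x,e^{\sigma_1\xi},\dots,e^{\sigma_f\xi})$. Here $(x,h)$ has law $\mu_0$, and $\xi$ is the shortest logarithm of $h$. If $\chi\le0$, then $\xi\in\mathfrak z$.*

*Proof:* On $\{h_1\cdots h_f=h\}$ we have $\sum|h_i|^2/\sigma_i\ge|h|^2$. When $h$ is off the cut locus, equality holds only at $h_i=e^{\sigma_i\xi}$. By Eq. (2), and by the explicit Gaussian formula on $\mathfrak z$, the density in Eq. (4) concentrates at this point. It does so uniformly for $h$ in a small compact neighborhood of $h(\mathcal R)$. Now apply Theorem 5.1. The last statement is Lemma 3.1. $\Box$

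*Remark 5.1* Let $\mathfrak g$ be semisimple, $\chi<0$ and $\ell=0$. Then $\kappa=S_0=0$, and $\mu_t$ converges to $\delta(h)\,dx$ on the dense set of regular flat connections. This is the identity $\mu_0=\mu_\xi$ of Ref. [1], for all continuous functions of holonomies. It now holds without orientability of $M$ or connectedness of $K$, and part 2 of the theorem shows that the condition $\ell=0$ is necessary.

*Remark 5.2* Let $K=SO(3)$ and $\chi=-1$. The trivial bundle has $\ell=0$, and its partition function tends to a positive constant. The non-trivial bundle has $\ell=1$. Its limiting holonomy group lies in a copy of $O(2)$, although such connections are nowhere dense in $\mathcal R$. Thus, at small area, a random $SO(3)$-bundle is non-trivial with probability tending to one, and the expected topology defined in Ref. [1] tends to $-1$. The non-trivial $SO(4)$-bundle has $\ell=2$.

*Remark 5.3* Let $K=SU(2)$ on the Klein bottle. The flat connections with $x_2=\pm1$ and $\operatorname{tr}x_1\ne0$ are regular, and form a three-dimensional open subset of $\mathcal R$. Those with $x_2\ne\pm1$ have $\operatorname{tr}x_1=0$ and $p=1$, and form a clean set of dimension four. At the remaining points $\mathfrak p$ is non-Abelian, so they are not clean. Hence $\kappa=1$, and $\mu_0$ vanishes on the regular connections, which is precisely where $\delta(h)\,dx$ is defined.

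*Remark 5.4* Let $K=SU(m)$ on the projective plane. The flat connections are the involutions. Those with $2k$ eigenvalues $-1$ form a class of dimension $4k(m-2k)$. The limit charges only the classes with $2k$ nearest to $m/2$.

## VI. Conclusion

The small-volume limit of the Yang-Mills holonomy field exists in every sector, for every compact Lie group and every closed surface. Laplace's method on the largest clean part of $\mathcal R$ gives the right answer exactly when the sector has no exceptional block. Each exceptional block contributes one logarithm to the partition function and replaces the corresponding factor of $\tau$ by $\mu_{\rm exc}$.

We have not treated surfaces with boundary, nor convergence in the spaces of distributional connections of Ref. [8].
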